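\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\CN}{\mathcal{CN}}

\title{The 2-Bit Gap for the Gaussian Interference Channel with Feedback via Single-User Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Suh and Tse that determines the capacity region of the two-user Gaussian interference channel (IC) with feedback to within 2 bits/s/Hz per user. The only coding theorem used is Shannon's theorem for the point-to-point Gaussian channel. Once the power of each private message is matched to its rate, every decoder can recover one index at a time while treating the rest as noise. Auxiliary random variables, joint decoding and Fourier--Motzkin elimination are then unnecessary. The converse bounds a single entropy from both sides. It produces a polygon of the same form as the achievable one, so the gap follows by comparing parameters. The proof covers all complex channel gains.
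\end{abstract}

\section{Introduction}

Feedback leaves the capacity of a memoryless point-to-point channel unchanged~\cite{Shannon56}. It can enlarge the capacity region of a multiple access channel~\cite{GW}, but with two users and Gaussian noise the increase is bounded~\cite{Ozarow}. The Gaussian interference channel (IC) behaves differently. Suh and Tse~\cite{ST} determined its feedback capacity region to within 2 bits per user, and deduced that the gain over the non-feedback capacity~\cite{ETW} can be arbitrarily large.

Their proof passes through a coding theorem for general discrete memoryless ICs, with three auxiliary random variables. Each receiver decodes three indices jointly, which gives seven error events. The rate region is extracted by Fourier--Motzkin elimination and then evaluated for correlated Gaussian inputs. The converse treats three types of inequalities separately. How much of this does the Gaussian result need?

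We show that the point-to-point coding theorem suffices. We keep the transmission pattern of~\cite{ST}, which combines message splitting~\cite{Carleial,HK}, block Markov encoding~\cite{CL} and backward decoding~\cite{WvdM}. We change the power allocation, the decoders and the analysis, using three observations.
\begin{enumerate}
\item The six rate inequalities say only this: the part of a user's rate that exceeds its private allowance must fit through the cross link, and also into the room left at the other receiver. In this form they prescribe the rate split, and nothing remains to be eliminated.
\item If a private message gets only the power that its rate requires, it can be treated as noise while the common messages are decoded. Every decoding step is then a point-to-point problem.
\item The excess rate in the first observation has a counterpart in every code, namely the entropy of a receiver's output given its own message. Bounding this entropy from both sides gives all six outer bounds at once.
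\end{enumerate}
Section~\ref{sec:region} and the few lines of Appendix~\ref{app:shannon} contain the whole proof. The companion 1-bit result of~\cite{ST} for the symmetric capacity is included in Appendix~\ref{app:sym} for completeness; the scheme there is theirs.

Among earlier works, Kramer~\cite{Kramer} gave linear feedback strategies, and Tuninetti~\cite{Tuninetti} used the above transmission pattern for generalized feedback. Later constant-gap results treat other feedback architectures~\cite{Sahai}, multiple antennas~\cite{AAW}, noisy feedback~\cite{Quintero} and fading~\cite{SKD}. We compare with the closest of these in Section~\ref{sec:discussion}.

\section{Model}

Throughout, $k\in\{1,2\}$ is a user and $j=3-k$ is the other user. Logarithms are to base 2, and $x^+=\max(x,0)$. At time $t$, receiver $k$ observes
\begin{equation}
Y_{kt}=g_{kk}X_{kt}+g_{jk}X_{jt}+Z_{kt},
\end{equation}
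where the gains are arbitrary complex numbers and all the $Z_{kt}$ are independent $\CN(0,1)$. We write
\begin{equation}
\sS_k=\mathsf{SNR}_k=|g_{kk}|^2,\qquad \sI_k=\mathsf{INR}_{kj}=|g_{kj}|^2,
\end{equation}
so $\sI_k$ measures the interference \emph{caused} by user $k$.

The messages $W_1,W_2$ are uniform, and independent of each other and of the noise. The input $X_{kt}$ is a function of $(W_k,Y_k^{t-1})$. A code of length $N$ must satisfy $\sum_t E|X_{kt}|^2\le N$; the codes we construct satisfy this without the expectation. Receiver $k$ estimates $W_k$ from $Y_k^N$. The capacity region $\mathcal C$ is the closure of the set of rate pairs attainable with vanishing average error probability.

\section{Capacity Region to within 2 Bits}
\label{sec:region}

Both bounds are built from one polygon. For $c,p,b\in[0,\infty)^2$, let $\mathcal P(c,p,b)$ be the set of nonnegative pairs $(R_1,R_2)$ with
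\begin{equation}
\label{eq:poly}
(R_k-p_k)^+\le \min\{c_k,\; b_j-R_j\},\qquad k=1,2.
\end{equation}
Written out, these are the six inequalities $R_k\le b_k$, $R_k\le c_k+p_k$ and $R_1+R_2\le p_k+b_j$. The polygon grows with each parameter. For $0\le\rho\le1$, set
\begin{align}
c_k(\rho)&=\log\bigl(1+(1-\rho^2)\sI_k\bigr),\\
p_k(\rho)&=\log\Bigl(1+\frac{(1-\rho^2)\sS_k}{1+(1-\rho^2)\sI_k}\Bigr),\\
b_k(\rho)&=\log\bigl(1+\sS_k+\sI_j+2\rho\sqrt{\sS_k\sI_j}\bigr).
\end{align}
From now on $c_k,p_k,b_k$ denote the values at $\rho=0$. They measure the cross link, the private allowance and the total room at receiver $k$, respectively.

\subsection{An Achievable Rate Region}

A prime denotes the loss of one bit in each coordinate: $x'=(x-1)^+$.

\begin{theorem}
\label{thm:inner}
The feedback capacity region contains $\mathcal R:=\mathcal P(c',p',b')$.
\end{theorem}

We use the standard random coding theorem, whose proof is recalled in Appendix~\ref{app:shannon}.

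\begin{lemma}[Shannon]
\label{lem:shannon}
Fix $P\ge0$, $\sigma^2>0$ and $0<\epsilon<1$, and let $C=\log(1+P/\sigma^2)$. Draw a list of at most $2^{(1-\epsilon)nC}$ codewords $x[m]\in\mathbb C^n$ with i.i.d.\ $\CN(0,P)$ entries. Let $z$ be independent of the list, with i.i.d.\ $\CN(0,\sigma^2)$ entries. Then $m$ can be recovered from $x[m]+z$ and the list, with an error probability that tends to zero as $n\to\infty$, uniformly in $m$.
\end{lemma}

Our scheme applies it three times per user. Below, $r_k$ is a common rate, $q_k$ a private rate and $\lambda_k$ a private power.

\begin{lemma}
\label{lem:scheme}
Suppose that $\lambda_k\in[0,1]$ and $r_k,q_k\ge0$ satisfy, for $k=1,2$,
\begin{align}
r_k&\le\log\frac{1+\sI_k}{1+\lambda_k\sI_k},\label{eq:T}\\
r_1+r_2&\le\log\frac{1+\sS_k+\sI_j}{1+\lambda_k\sS_k+\lambda_j\sI_j},\label{eq:C}\\
q_k&\le\log\Bigl(1+\frac{\lambda_k\sS_k}{1+\lambda_j\sI_j}\Bigr).\label{eq:P}
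\end{align}
Then $(r_1+q_1,r_2+q_2)\in\mathcal C$.
\end{lemma}

\begin{IEEEproof}
Fix $0<\epsilon<1$ and use $B$ blocks of length $n$. In block $\ell$, user $k$ has a common message $m_k^\ell$ with $\lfloor2^{(1-\epsilon)nr_k}\rfloor$ values and a private message $w_k^\ell$ with $\lfloor2^{(1-\epsilon)nq_k}\rfloor$ values. Write $m^\ell=(m_1^\ell,m_2^\ell)$. The pairs $m^0$ and $m^B$ are fixed in advance.

\textbf{Encoding:} User $k$ has an array of codewords $u_k[m,a]\in\mathbb C^n$ with $\CN(0,1-\lambda_k)$ entries. Its rows are indexed by pairs $m$ of common messages, and its columns by the user's own common message $a$. The user also has a list of codewords $v_k[w]$ with $\CN(0,\lambda_k)$ entries. All entries are drawn independently. In block $\ell$, transmitter $k$ sends
\begin{equation}
\label{eq:send}
u_k[m^{\ell-1},m_k^\ell]+v_k[w_k^\ell].
\end{equation}

\textbf{Decoding:} The other transmitter knows the row and looks for the column. A receiver knows the columns and looks for the row.

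\emph{Step 1, for $\ell=1,\dots,B-1$.} Transmitter $j$ knows $m^{\ell-1}$. It subtracts its own signal from the feedback and is left with
\[
g_{kj}u_k[m^{\ell-1},m_k^\ell]+\bigl(g_{kj}v_k[w_k^\ell]+Z_j\bigr).
\]
It decodes $m_k^\ell$, treating the parenthesis as noise. It now knows $m^\ell$, as the next block requires.

\emph{Step 2, for $\ell=B,\dots,2$.} Receiver $k$ knows $m^\ell$, and its output in block $\ell$ is
\[
\bigl(g_{kk}u_k[m^{\ell-1},m_k^\ell]+g_{jk}u_j[m^{\ell-1},m_j^\ell]\bigr)
+\bigl(g_{kk}v_k[w_k^\ell]+g_{jk}v_j[w_j^\ell]+Z_k\bigr).
\]
As the row index varies, the first parenthesis runs through a list of independent Gaussian codewords. The receiver decodes $m^{\ell-1}$ as a single index, treating the second parenthesis as noise.

\emph{Step 3, for $\ell=1,\dots,B$.} Receiver $k$ now knows every $m^\ell$. It removes the first parenthesis and decodes $w_k^\ell$, treating $g_{jk}v_j[w_j^\ell]+Z_k$ as noise.

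\textbf{Error Probability:} Condition on the messages. Consider the ideal run in which \eqref{eq:send} is always sent and each step is given the correct results of the earlier steps. In each step the noise is then i.i.d.\ Gaussian and independent of the list being searched, with the following parameters:
\[
\begin{array}{c|c|c|c}
\text{step}&\text{rate}/(1-\epsilon)&P&\sigma^2\\ \hline
1&r_k&(1-\lambda_k)\sI_k&1+\lambda_k\sI_k\\
2&r_1+r_2&(1-\lambda_k)\sS_k+(1-\lambda_j)\sI_j&1+\lambda_k\sS_k+\lambda_j\sI_j\\
3&q_k&\lambda_k\sS_k&1+\lambda_j\sI_j
\end{array}
\]
The values of $\log(1+P/\sigma^2)$ are the right sides of \eqref{eq:T}--\eqref{eq:P}. By Lemma~\ref{lem:shannon} and a union bound over at most $6B$ decodings, all of them succeed with probability tending to one. By the law of large numbers, each transmitter also spends energy less than $(B+1)n$ with probability tending to one.

In the actual code we append one silent block, and a transmitter falls silent rather than exceed energy $(B+1)n$. This enforces the power constraint. When the two events above occur, induction over the steps shows that the actual run equals the ideal one. Hence some choice of codebooks has vanishing average error probability. The limiting rates are at least $(1-\epsilon)\frac{B-1}{B+1}(r_k+q_k)$. Let $B\to\infty$ and $\epsilon\to0$.
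\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:inner}]
Given $(R_1,R_2)\in\mathcal R$, put $q_k=\min(R_k,p_k')$ and $r_k=R_k-q_k=(R_k-p_k')^+$. Then \eqref{eq:poly} reads
\begin{equation}
\label{eq:split}
r_k\le c_k',\qquad r_1+r_2\le b_k'-q_k,\qquad k=1,2.
\end{equation}
Since $q_k\le p_k'\le\log\bigl(1+\frac{\sS_k}{2(1+\sI_k)}\bigr)$, we can choose $\lambda_k\in[0,\frac1{1+\sI_k}]$ with
\begin{equation}
\label{eq:match}
q_k=\log(1+\lambda_k\sS_k/2).
\end{equation}
As $\lambda_k\sI_k\le1$, the denominators in \eqref{eq:T} and \eqref{eq:P} are at most $2$. The denominator in \eqref{eq:C} is at most $2+\lambda_k\sS_k=2^{q_k+1}$. So the right sides of \eqref{eq:T}, \eqref{eq:C} and \eqref{eq:P} are at least $c_k-1$, $b_k-1-q_k$ and $q_k$. Being nonnegative, they are also at least $c_k'$, $b_k'-q_k$ and $q_k$. By \eqref{eq:split}, Lemma~\ref{lem:scheme} applies.
\end{IEEEproof}

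\begin{remark}[\textbf{Why match the power to the rate?}]
Under \eqref{eq:match}, a private signal takes at most $q_k+1$ bits of room from the common messages, about as much as it delivers. Private powers fixed at the usual noise-level values~\cite{ETW,ST} would not do. For example, let $\sI_2=1$, $\sS_1=\sS_2=\sI_1=\sS$ and $\lambda_k=1/(1+\sI_k)$. Then \eqref{eq:C} and \eqref{eq:P} force $R_1\le3$, whereas $R_1=\log(1+\sS)$ is achievable.
\end{remark}

\subsection{An Outer Bound Region}

The following is exactly the outer region of~\cite[Theorem~3]{ST}.

\begin{theorem}
\label{thm:outer}
The feedback capacity region is contained in
$\overline{\mathcal C}:=\bigcup_{0\le\rho\le1}\mathcal P\bigl(c(\rho),p(\rho),b(\rho)\bigr)$.
\end{theorem}

\begin{IEEEproof}
Subtract $\log\pi e$ per complex coordinate from all differential entropies, so that $h(Z_{kt})=0$ and $h(V)\le\log E|V|^2$ for scalar $V$. For a code of length $N$, define
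\[
L_k=\tfrac1N\,h(Y_j^N\mid W_j).
\]
The messages and the past outputs determine the current inputs and are independent of the current noise. The chain rule therefore gives $h(Y_1^N,Y_2^N\mid W_1,W_2)=0$ and $L_k\ge0$. By Fano's inequality, for some $\epsilon_N\to0$,
\begin{align}
N(R_j-\epsilon_N)&\le I(W_j;Y_j^N)=h(Y_j^N)-NL_k,\label{eq:f1}\\
N(R_k-\epsilon_N)&\le I(W_k;Y_1^N,Y_2^N\mid W_j)=NL_k+h(Y_k^N\mid Y_j^N,W_j).\label{eq:f2}
\end{align}

Let variables without a time index be sampled at a uniformly random time. Put $\gamma=E[X_kX_j^*]$ and $\rho=|\gamma|\le1$; this $\rho$ is the same for both users. Then $D=X_k-\gamma X_j$ has $E|D|^2\le\tau:=1-\rho^2$. Given $X_j$, the outputs $Y_j$ and $Y_k$ are translates of $g_{kj}D+Z_j$ and $g_{kk}D+Z_k$. Since $X_{jt}$ is a function of $(W_j,Y_j^{t-1})$, the chain rule and dropping conditioning give
\begin{align*}
\tfrac1Nh(Y_j^N)&\le h(Y_j)\le b_j(\rho),\\
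L_k&\le h(Y_j\mid X_j)\le h(g_{kj}D+Z_j)\le c_k(\rho),\\
\tfrac1Nh(Y_k^N\mid Y_j^N,W_j)&\le h(Y_k\mid Y_j,X_j)\le h\bigl(g_{kk}D+Z_k-\alpha(g_{kj}D+Z_j)\bigr)\\
&\le\log\bigl(1+\tau|g_{kk}-\alpha g_{kj}|^2+|\alpha|^2\bigr)=p_k(\rho),
\end{align*}
where $\alpha=\tau g_{kk}g_{kj}^*/(1+\tau\sI_k)$. Together with \eqref{eq:f1} and \eqref{eq:f2}, these yield
\[
\bigl(R_k-\epsilon_N-p_k(\rho)\bigr)^+\le L_k\le\min\{c_k(\rho),\;b_j(\rho)-R_j+\epsilon_N\}.
\]
Along a subsequence on which $\rho$ converges, this becomes \eqref{eq:poly}. Finally, $\overline{\mathcal C}$ is closed because $[0,1]$ is compact.
\end{IEEEproof}

\subsection{2-Bit Gap to the Capacity Region}

\begin{theorem}[Suh and Tse]
\label{thm:gap}
For all channel gains,
\[
\mathcal R\subseteq\mathcal C\subseteq\overline{\mathcal C}\subseteq\mathcal R\oplus\bigl([0,2]\times[0,2]\bigr),
\]
where $\oplus$ is the Minkowski sum.
\end{theorem}

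\begin{IEEEproof}
Only the last inclusion remains. We have $c_k(\rho)\le c_k$ and $p_k(\rho)\le p_k$. Also $b_k(\rho)\le b_k+1$, since $2\sqrt{\sS_k\sI_j}\le\sS_k+\sI_j$. So every $(R_1,R_2)\in\overline{\mathcal C}$ satisfies
\[
e_k:=(R_k-p_k)^+\le\min\{c_k,\;b_j+1-R_j\}.
\]
We check that the rates $\tilde R_k=(R_k-2)^+$ lie in $\mathcal R$. First,
\[
r_k:=(\tilde R_k-p_k')^+=(R_k-2-p_k')^+\le(e_k-1)^+\le c_k'.
\]
If $R_j\ge2$, then $r_k\le e_k\le b_j-1-\tilde R_j\le b_j'-\tilde R_j$. If $R_j<2$, then $\tilde R_j=0$, and $c_k\le b_j$ gives $r_k\le c_k'\le b_j'-\tilde R_j$.
\end{IEEEproof}

\section{Discussion}
\label{sec:discussion}

\subsection{Comparison to Related Work}

The closest work is~\cite{ST} itself. The theorem, the outer region and the choice of side information in \eqref{eq:f2} are due to Suh and Tse. Our encoder is theirs with the shared auxiliary codeword removed and the private codebook drawn independently of the common messages. Keeping private interference below the noise level is the idea of~\cite{ETW}. Uncorrelated inputs were already known to suffice for a constant gap; see~\cite{AAW} and the references there.

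The contribution here is the rate-matched power \eqref{eq:match}, which lets single-user steps replace the multiuser coding lemma of~\cite{ST} at no cost in the gap, and the organization of both bounds around \eqref{eq:poly}. Successive decoding of Gaussian layers in the IC goes back to Carleial~\cite{Carleial}, but without feedback it can fall short of joint decoding~\cite{Zhao}. With feedback, Sebastian, Karakus and Diggavi~\cite{SKD} obtained a constant gap with point-to-point codes for a class of symmetric fading channels, using amplify-and-forward and the analysis of an intersymbol-interference channel. Lemma~\ref{lem:scheme} treats all asymmetric gains with one scheme and no division into interference regimes.

\subsection{The Inner Region of Suh and Tse}

The inner region printed in~\cite[Theorem~2]{ST} differs from $\mathcal R$. It is the union over $\rho$ of the regions given by the six inequalities with parameters
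\[
\hat c_k=\log\bigl(1+(1-\rho)\sI_k\bigr)-1,\qquad
\hat p_k=\log\Bigl(1+\frac{\sS_k}{2\sI_k}\Bigr),\qquad
\hat b_k=b_k(\rho)-1 .
\]
Its derivation presupposes that $(1-\rho)\sI_k\ge1$ and that a shared codeword adds coherently at both receivers, as it does for positive gains. Some such restriction is necessary. For $(\sS_1,\sS_2,\sI_1,\sI_2)=(1,2,0.1,1)$ and $\rho=1$, the printed inequalities admit $(\log2.5,0)$, while Theorem~\ref{thm:outer} gives $R_1\le\log2.1$. This is why we state Theorem~\ref{thm:gap} with $\mathcal R$, which needs no restriction.

Under those two assumptions, our proof gives their region as well. Add a shared codeword $u_0[m^{\ell-1}]$ of power $\rho$ to both inputs, and lower the power of $u_k$ to $1-\rho-\lambda_k$. The transmitters subtract $u_0$ in Step~1, and it joins the first parenthesis in Step~2. The numerators in \eqref{eq:T} and \eqref{eq:C} become $1+(1-\rho)\sI_k$ and $2^{b_k(\rho)}$. The proof of Theorem~\ref{thm:inner} then applies with $(\hat c,\hat p,\hat b)$ in place of $(c',p',b')$ and $\lambda_k\in[0,1/\sI_k]$.

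\section{Conclusion}

We have proved the 2-bit theorem for the Gaussian IC with feedback from the point-to-point coding theorem and Fano's inequality. One quantity, the excess of a rate over its private allowance, organizes both directions. The scheme sends it as a common message, and the converse bounds it by the entropy that the user creates at the other receiver.

\appendices

\section{Proof of Lemma~\ref{lem:shannon}}
\label{app:shannon}

We recall Shannon's threshold argument~\cite{Shannon57}. If $C=0$, the list has one codeword. Otherwise let $\Lambda(x,y)=f(y|x)/f(y)$, where $f$ denotes the density of the output $y$. Decode to the unique index with $\Lambda(x[m],y)>2^{(1-\epsilon/2)nC}$. For the transmitted codeword, $\log\Lambda$ is a sum of $n$ i.i.d.\ terms of mean $C$, so it passes the test with probability tending to one. Any other codeword is independent of $y$ and has $E\Lambda=1$. By Markov's inequality and the union bound, some other codeword passes with probability at most $2^{-\epsilon nC/2}$. \hfill$\blacksquare$

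\section{Symmetric Capacity to within One Bit}
\label{app:sym}

This appendix is not needed for Theorem~\ref{thm:gap}. Let $\sS_k=\sS$, $\sI_k=\sI$ and $A=1+\sS+\sI$.

\begin{theorem}[{\cite[Theorem~1]{ST}}]
Both users can simultaneously achieve the rate
\[
R_{\sf sym}=\frac12\max\Bigl\{\log(1+\sI),\ \log\frac{A^2-\sS/(1+\sI)}{1+2\sI}\Bigr\}.
\]
The symmetric capacity is at most $\overline C_{\sf sym}=\frac12\max_\rho\,[p_1(\rho)+b_2(\rho)]$, and $\overline C_{\sf sym}\le R_{\sf sym}+1$.
\end{theorem}

\begin{IEEEproof}
The upper bound is part of Theorem~\ref{thm:outer}, and the first rate follows from Lemma~\ref{lem:scheme} with $\lambda_k=q_k=0$.

For the second rate we use the two-block scheme of~\cite{ST}, which is based on Alamouti's code~\cite{Alamouti}. Write $g_{kj}=\phi_k\sqrt{\sI}$ with $|\phi_k|=1$. In the first block the users send independent unit-power Gaussian codewords $X_k$, and transmitter $j$ learns $V_k=g_{kj}X_k+Z_j$. In the second block, transmitters 1 and 2 send $\phi_2V_2^*/\sqrt{1+\sI}$ and $-\phi_1V_1^*/\sqrt{1+\sI}$. Padding with a vanishing fraction of silent symbols enforces the power constraint, as in Lemma~\ref{lem:scheme}.

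Let $Y$ be the first output of receiver 1 and $\tilde Y$ the conjugate of its second output. Per symbol, $(Y,\tilde Y)$ is a fixed vector times $X_1$ plus independent circularly symmetric Gaussian noise. After whitening and matched filtering, Lemma~\ref{lem:shannon} gives the rate $\frac12I(X_1;Y,\tilde Y)$. Both $Y$ and $\tilde Y$ have variance $A$, and $E[Y\tilde Y^*]=g_{11}\phi_2/\sqrt{1+\sI}$. With entropies normalized as before,
\begin{align*}
h(Y,\tilde Y)&=\log\Bigl(A^2-\frac{\sS}{1+\sI}\Bigr),\\
h(Y,\tilde Y\mid X_1)&=\log(1+\sI)+\log\Bigl(1+\frac{\sI}{1+\sI}\Bigr)=\log(1+2\sI).
\end{align*}
This gives the second rate, and user 2 is treated in the same way.

Finally, $\sS\le A^2/2$ implies $A^2-\frac{\sS}{1+\sI}\ge A^2\frac{1+2\sI}{2(1+\sI)}$. Hence $2R_{\sf sym}\ge\log\frac{A^2}{1+\sI}-1=p_1+b_2-1$, while $2\overline C_{\sf sym}\le p_1+b_2+1$.
\end{IEEEproof}

\end{document}
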